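\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\fib}{fib}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SCR}{\mathrm{SCR}}
\newcommand{\coAlg}{\mathrm{coAlg}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathfrak{D}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

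\begin{document}

\title[The Fundamental Theorem by Generators and Relations]{Purely Inseparable Galois Theory:\\ The Fundamental Theorem by Generators and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the Brantner--Waldron Galois correspondence for finite purely inseparable field extensions, in which Koszul duality is replaced by a dimension count and Nakayama's lemma.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Throughout, $F/K$ is a finite purely inseparable extension of fields of characteristic $p$, so that $F^{p^e}\subset K$ for some $e$. Such an extension has no nontrivial automorphisms, and its intermediate fields must be detected by infinitesimal means.

Brantner and Waldron \cite{BW} classified these fields by \textit{partition Lie algebroids}. They deduced the classification from a Koszul duality for complete local Noetherian simplicial rings. In this article, we prove it without that duality, by constructing a presentation of the field attached to an algebroid.

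\subsection{Background}
When $F^p\subset K$, Jacobson \cite{Jac} showed that $E\mapsto \Der_E(F)$ identifies intermediate fields with the $F$-subspaces of $\Der_K(F)$ closed under brackets and $p^{th}$ powers. Derivations kill $F^p$, so more is needed in higher exponent. Sweedler \cite{Swe} used higher derivations to treat modular extensions. For correspondences based on differential operators, see Grabowski \cite{Gra} and Bavula \cite{Bav}.

The correspondence of \cite{BW} replaces $\Der_E(F)$ by the shifted dual $L_{F/E}^\vee[1]$ of the cotangent complex. Its proof has three stages. The first is the theorem of Brantner and Mathew \cite{BM} that the cotangent fibre is comonadic on complete local Noetherian augmented algebras, which rests on a theory of filtered and graded simplicial algebras. The second transports this theorem along $K\subset F$ using the Barr--Beck--Lurie theorem. The third recognises fields among complete local Noetherian simplicial rings, using Quillen's regularity criterion and connectivity and finiteness results for the cotangent complex.

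The duality has since been extended to general bases by Brantner--Magidson--Nuiten \cite{BMN}, and there are filtered and nilpotent variants due to Fu \cite{Fu} and Marlasca Aparicio \cite{MA}. To our knowledge, no proof of the correspondence avoiding such a duality theorem has appeared.

\subsection{Techniques}
An algebroid of the relevant kind is dual to a chain complex $M$ with a coalgebra structure, where $\pi_0(M)$ and $\pi_1(M)$ have the same dimension $n$ and all other homotopy groups vanish. Its Chevalley--Eilenberg complex $R$ is the totalisation of a cobar construction. The difficulty in Koszul duality is to compute the cotangent complex of this totalisation. We avoid that computation, and instead lift elements along a tower with limit $F\otimes_KR$ and layers $\Sym^k(M)$.

Lifting a basis of $\pi_0(M)$ gives a map $K[X_1,\ldots,X_n]\to R$. Let $\m$ be the kernel of the composite to $F$. Lifting $\pi_1(M)$ gives $n$ independent relations, which lie in $\m$ after base change and completion. But $\m$ has only $n$ generators, so by Nakayama's lemma all of $\m$ maps to zero in $\pi_0(R)$. The field $K[X_1,\ldots,X_n]/\m$ therefore maps to $R$, and a comparison of layers shows that this map is an equivalence.

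The tower is not new. It comes from the derived adic filtration, which goes back to Quillen \cite{Qui}, and the idea of applying this filtration to a cobar construction is taken from \cite{BM}; compare also Harper--Hess \cite{HH} and Ching--Harper \cite{CH}. Our contribution is the lifting argument in Theorem \ref{essential}, which needs only the layers of the tower and its convergence. We prove convergence from scratch. Apart from the definitions in \cite{BW}, we assume only the basic formalism of simplicial rings, cotangent complexes and comonads, together with textbook commutative algebra.

\subsection{Statement of Results}
An $F/K$-partition Lie algebroid has an underlying map of chain complexes $\rho:\g\to L_{F/K}^\vee[1]$, its \textit{anchor}. Every intermediate field $E$ gives an algebroid $\D(E)$ with anchor $L_{F/E}^\vee[1]\to L_{F/K}^\vee[1]$. The definitions are recalled in Section \ref{definitions}. We will prove:

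\begin{theorem}[Fundamental theorem, Brantner--Waldron]\label{main}
The functor $\D$ is a contravariant equivalence from the poset of fields $K\subset E\subset F$ to the $\infty$-category of those $F/K$-partition Lie algebroids $(\g\xrightarrow{\rho}L_{F/K}^\vee[1])$ which have the following properties:
\begin{enumerate}
\item Injectivity: $\pi_1(\rho):\pi_1(\g)\to\Der_K(F)$ is injective.
\item Vanishing: $\pi_\ast(\g)$ is concentrated in degrees $0$ and $1$.
\item Balance: $\pi_0(\g)$ and $\pi_1(\g)$ have the same finite dimension over $F$.
\end{enumerate}
The inverse equivalence sends $\g$ to its Chevalley--Eilenberg complex $C^\ast(\g)$.
\end{theorem}

Section \ref{prelim} sets up the adic tower, Section \ref{algebroids} applies it to the cobar construction, and Section \ref{fundamental} carries out the lifting argument. We do not reprove the more general Koszul duality of \cite{BW}.

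\section{Preliminaries}\label{prelim}
We use the language of $\infty$-categories as in \cite{HTT,HA}. Limits, colimits and tensor products of chain complexes and simplicial rings are derived.

\subsection{Chain complexes}
Write $\Mod_F$ for the derived $\infty$-category of $F$ and $\pi_i$ for the $i^{th}$ homology group. A complex is \textit{of finite type} if each $\pi_i$ is finite-dimensional. Linear duality $(-)^\vee$ is a contravariant equivalence between the connective and the coconnective complexes of finite type, denoted by $\Mod^{\ft}_{F,\geq0}$ and $\Mod^{\ft}_{F,\leq0}$.

A map of connective complexes is \textit{surjective} if it is so on $\pi_0$, or equivalently if its fibre is connective. The derived symmetric powers $\Sym^k$ preserve surjections, since $\pi_0\Sym^k(M)=\Sym^k(\pi_0M)$.

The \textit{layers} of a tower $\ldots\to Y_1\to Y_0$ are the fibres of $Y_k\to Y_{k-1}$ for $k\geq 0$, where $Y_{-1}=0$.

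\begin{lemma}[Lifting along towers]\label{tower}
If a tower $(Y_k)$ in $\Mod_F$ has connective layers, then all $Y_k$ and $\lim_kY_k$ are connective, and $\lim_kY_k\to Y_1$ is surjective.
\end{lemma}
\begin{proof}
By induction, the $Y_k$ are connective and the transition maps are surjective. Hence $\lim^1_k\pi_0(Y_k)=0$, and $\lim_k\pi_0(Y_k)$ surjects onto $\pi_0(Y_1)$. Now apply the Milnor sequence.
\end{proof}

\subsection{Simplicial commutative rings}
Let $\SCR_K$ be the $\infty$-category of simplicial commutative $K$-algebras, and set $\SCR_{K//F}=(\SCR_K)_{/F}$. The latter is freely generated under sifted colimits by the finitely generated polynomial $K$-algebras with a map to $F$, cf.\ \cite[Section 5.5.8]{HTT}. The complex underlying a limit in $\SCR_K$ is the connective cover of the limit in $\Mod_K$. Totalisations in $\SCR_{K//F}$ are computed in $\SCR_K$.

The \textit{cotangent fibre}
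$$\cot:\SCR_{K//F}\to\Mod_{F,\geq0},\qquad B\mapsto F\otimes_BL_{B/K}$$
is left adjoint to the trivial square-zero extension $N\mapsto F\oplus N$, cf.\ \cite[Section 25.3]{SAG}. It fits into the transitivity cofibre sequence
\begin{equation}\label{transitivity}
\cot(B)\to L_{F/K}\to L_{F/B}.
\end{equation}

The homotopy groups of a simplicial ring $P_\bullet$ are computed by its Moore complex, with terms $N_q=\bigcap_{j\geq1}\ker(d_j)\subset P_q$ and differential $d_0$. Cycles and boundaries are ideals, so $\pi_q(P_\bullet)$ is a $P_q$-module, finitely generated if $P_q$ is Noetherian. As $\Delta^q$ contracts to a vertex, $P_q$ acts through its quotient $\pi_0(P_\bullet)$. We recall Andr\'e's step-by-step construction \cite{And}:

\begin{lemma}[Finite resolutions]\label{resolution}
If all homotopy groups of $B\in\SCR_{K//F}$ are finite-dimensional over $K$, then $B$ is represented by a simplicial $K$-algebra $P_\bullet$ in which every $P_q$ is a finitely generated polynomial algebra. In particular, $\cot(B)$ is of finite type.
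\end{lemma}
\begin{proof}
Fix a simplicial model of $B$, and start with a map from a constant finitely generated polynomial algebra which is onto on $\pi_0$. Suppose that $P_\bullet\to B$ is bijective on $\pi_i$ for $i<q$ and onto on $\pi_q$. The kernel on $\pi_q$ is a finitely generated $P_q$-module. Attach finitely many $(q+1)$-cells to kill its generators, and finitely many more, along zero, to hit a basis of $\pi_{q+1}(B)$. This adds finitely many variables in each level and none in levels $\leq q$, and the new map satisfies the hypothesis for $q+1$. The union of these algebras is the desired resolution. Finally, $\cot(B)$ is represented by $F\otimes_{P_\bullet}\Omega^1_{P_\bullet/K}$, which is levelwise finite-dimensional.
\end{proof}

\subsection{The adic tower}
We will approximate $F\otimes_KB$ by algebras built from $\cot(B)$.

\begin{construction}[Adic tower]\label{jets}
Let $P=K[X_1,\ldots,X_n]$ be equipped with a map $\epsilon:P\to F$. Then $F\otimes_KP=F[t_1,\ldots,t_n]$ with $t_i=X_i-\epsilon(X_i)$, and the kernel of $F\otimes_KP\to F$ is $I=(t_1,\ldots,t_n)$. Set
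$$J_k(P)=(F\otimes_KP)/I^{k+1}.$$
Extending by sifted colimits gives a tower of functors $J_k:\SCR_{K//F}\to\SCR_F$, with compatible maps $F\otimes_KB\to J_k(B)$. There are natural equivalences
$$J_0(B)\simeq F,\qquad J_1(B)\simeq F\oplus\cot(B),\qquad\fib\bigl(J_k(B)\to J_{k-1}(B)\bigr)\simeq\Sym^k(\cot(B)),$$
the first two of algebras and the last of complexes. Indeed, they hold naturally for polynomial algebras, where $I/I^2=\cot(P)$, and all terms preserve sifted colimits. For $x\in\pi_0(B)$, the image of $1\otimes x$ in $\pi_0J_1(B)$ is $(\epsilon(x),dx)$.
\end{construction}

The next statement is a form of Quillen's convergence theorem; see \cite{BM,MA} for related results and \cite{Pri} for levelwise completions of simplicial rings. Its proof uses only that adic completion is exact on finitely generated modules over a Noetherian ring \cite[Proposition 10.12]{AM}.

\begin{lemma}[Convergence]\label{convergence}
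Let $B$ be an intermediate field, or let $B=F\oplus N$ with $N\in\Mod^{\ft}_{F,\geq0}$. Then the augmentation ideal of $F\otimes_K\pi_0(B)$ is nilpotent, and $F\otimes_KB\to\lim_kJ_k(B)$ is an equivalence.
\end{lemma}
\begin{proof}
If $x$ lies in the augmentation ideal, then $x^{p^e}=1\otimes b$ with $b\in\ker(\pi_0(B)\to F)$, and $b^2=0$. As the ideal is finitely generated, it is nilpotent.

Choose $P_\bullet$ as in Lemma \ref{resolution}. Let $Q_\bullet=F\otimes_KP_\bullet$, with augmentation ideal $I_\bullet$. The tower $J_k(B)$ is represented by the tower of surjections $Q_\bullet/I_\bullet^{k+1}$, so its limit is represented by the levelwise completion $\widehat Q_\bullet$.

Each face map $Q_q\to Q_{q-1}$ is surjective and carries $I_q$ onto $I_{q-1}$. Restriction of scalars along a face map therefore preserves finite generation and commutes with completion. Completing the exact sequence of $Q_q$-modules
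$$0\to N_q\to Q_q\xrightarrow{(d_1,\ldots,d_q)}\prod_{j=1}^qQ_{q-1}$$
shows that the Moore complex of $\widehat Q_\bullet$ has terms $\widehat N_q$. Next, regard $N_{q+1}\to N_q\to N_{q-1}$ as a complex of finitely generated $Q_{q+1}$-modules via $d_0$. Completing it shows that $\pi_q(\widehat Q_\bullet)$ is the $I_{q+1}$-adic completion of $\pi_q(Q_\bullet)$. But $I_{q+1}$ acts on $\pi_q(Q_\bullet)$ through the nilpotent augmentation ideal of $\pi_0(Q_\bullet)$, so this module is already complete.
\end{proof}

\section{Partition Lie Algebroids}\label{algebroids}
We recall the objects appearing in Theorem \ref{main}, and then build a tower for the Chevalley--Eilenberg complex.

\subsection{Algebroids as coalgebras}\label{definitions}
The cotangent fibre adjunction defines a comonad
$$G(N)=\cot(F\oplus N)$$
on $\Mod_{F,\geq0}$, and every $\cot(B)$ is canonically a $G$-coalgebra. The cofree coalgebra $G(0)=\cot(F)=L_{F/K}$ is final, so every coalgebra $M$ has a canonical map $u:M\to L_{F/K}$. By Lemma \ref{resolution}, $G$ preserves $\Mod^{\ft}_{F,\geq0}$. Hence $V\mapsto G(V^\vee)^\vee$ is a monad on $\Mod^{\ft}_{F,\leq0}$.

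\begin{definition}[Partition Lie algebroids, {\cite[Sections 3.1, 3.2]{BW}}]\label{algebroid}
Let $T$ be the sifted-colimit-preserving extension of this monad to $\Mod_F$.
\begin{enumerate}
\item An \textit{$F/K$-partition Lie algebroid} is a $T$-algebra $V$. The map from the initial algebra $T(0)=L_{F/K}^\vee$ extends to a cofibre sequence
$$L_{F/K}^\vee\to V\to\g\xrightarrow{\rho}L_{F/K}^\vee[1],$$
which defines the anchor $\rho$. One usually denotes the algebroid by $\g$.
\item If $B\in\SCR_{K//F}$ and $\cot(B)$ is of finite type, then $\D(B)$ is the $T$-algebra $\cot(B)^\vee$. By \eqref{transitivity}, its anchor is $L_{F/B}^\vee[1]\to L_{F/K}^\vee[1]$.
\item The \textit{Chevalley--Eilenberg complex} $C^\ast(\g)\in\SCR_{K//F}$ is characterised by equivalences
$$\Map(B,C^\ast(\g))\simeq\Map(\g,\D(B)),$$
natural in those $B$ for which $\cot(B)$ is of finite type. These include the finitely generated polynomial algebras, so $C^\ast(\g)$ is indeed determined.
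\end{enumerate}
\end{definition}

By construction, $V\mapsto V^\vee$ is a contravariant equivalence from algebroids with $V\in\Mod^{\ft}_{F,\leq0}$ to $G$-coalgebras of finite type, and it sends $L_{F/K}^\vee\to V$ to $u$. We will see that all algebroids in Theorem \ref{main} are of this kind. The values of $T$ on other complexes thus play no role in our proof.

\subsection{The cobar construction}
Fix a $G$-coalgebra $M$ of finite type, dual to an algebroid $\g$. As for any comonad, the cobar resolution $M\to G^{\bullet+1}(M)$ exhibits $M$ as a totalisation of cofree coalgebras, and the underlying coaugmented cosimplicial complex is split, cf.\ \cite[Section 4.7.2]{HA}. Split totalisations are preserved by every functor.

\begin{construction}[A model for $C^\ast(\g)$]\label{cobar}
For all $B\in \SCR_{K//F}$ and $N\in\Mod_{F,\geq0}$, the map
$$\Map(B,F\oplus N)\to\Map_{\coAlg_G}(\cot(B),G(N))$$
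is an equivalence, as both sides are $\Map_{\Mod_F}(\cot(B),N)$. In particular, $\cot$ is fully faithful as a functor from trivial square-zero extensions to coalgebras. So $G^{\bullet+1}(M)\simeq\cot(B^\bullet)$ for a cosimplicial object $B^\bullet$ of $\SCR_{K//F}$ with $B^q=F\oplus G^q(M)$. Set
$$R=\Tot(B^\bullet)\in\SCR_{K//F}.$$
The cone $\cot(R)\to\cot(B^\bullet)$ factors through a map of coalgebras $c:\cot(R)\to M$. Totalising the equivalences above, we obtain an equivalence
\begin{equation}\label{adjunction}
\Map(B,R)\xrightarrow{\ \simeq\ }\Map_{\coAlg_G}(\cot(B),M),\qquad f\mapsto f^\flat:=c\circ\cot(f).
\end{equation}
Hence $R\simeq C^\ast(\g)$.
\end{construction}

\begin{proposition}[The cobar tower]\label{cobartower}
The map of towers $J_k(R)\to J_k(F)$ in $\SCR_F$ has a factorisation $J_k(R)\to A_k\to J_k(F)$ with the following properties:
\begin{enumerate}
\item On $k^{th}$ layers, it is obtained by applying $\Sym^k$ to $\cot(R)\xrightarrow{c}M\xrightarrow{u}L_{F/K}$.
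\item At stage $k=1$, it is obtained by applying $F\oplus(-)$ to the same maps.
\item The induced map $F\otimes_KR\to\lim_kA_k$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $A_k$ be the totalisation of $J_k(B^\bullet)$ in $\Mod_F$. The maps $R\to B^\bullet\to F$ give the factorisation. Since $M\to\cot(B^\bullet)$ is split, the $k^{th}$ layer of this tower is
$$\Tot\bigl(\Sym^k(\cot(B^\bullet))\bigr)\simeq\Sym^k(M).$$
This gives (1). By Lemma \ref{tower}, each $A_k$ is connective, so it is also the totalisation of $J_k(B^\bullet)$ in $\SCR_F$. Applying the functor $F\oplus(-)$ to the split diagram gives (2).

Lemma \ref{convergence} applies to every $B^q$. Forming limits in chain complexes and using $[F:K]<\infty$, we find
$$F\otimes_K\Tot(B^\bullet)\simeq\Tot(F\otimes_KB^\bullet)\simeq\Tot\bigl(\lim_kJ_k(B^\bullet)\bigr)\simeq\lim_kA_k.$$
The right side is connective by Lemma \ref{tower}. The totalisation of $B^\bullet$ in $\Mod_K$ is therefore connective, and so agrees with $R$. This proves (3).
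\end{proof}

\begin{corollary}[Recognition]\label{recognition}
Let $E$ be an intermediate field and $f:E\to R$ a map in $\SCR_{K//F}$. If $f^\flat:\cot(E)\to M$ is an equivalence, then so is $f$.
\end{corollary}
\begin{proof}
The map of towers $J_k(E)\to A_k$ is $\Sym^k(f^\flat)$ on layers, and hence an equivalence. By Lemma \ref{convergence} and Proposition \ref{cobartower}(3), its limit is $F\otimes_Kf$.
\end{proof}

\section{The Fundamental Theorem}\label{fundamental}
In view of Corollary \ref{recognition}, our remaining task is to find a field and map it to $R$.

\subsection{Presentations of field extensions}
We need the classical fact that a finite field extension has as many relations as generators.

\begin{lemma}[Presentations]\label{presentation}
Let $E=K[X_1,\ldots,X_n]/\m$ be a finite extension of an arbitrary field $K$. Then $\m$ is generated by $n$ elements $f_1,\ldots,f_n$ such that $E$ is the pushout in $\SCR_K$ of
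$$K\xleftarrow{\ Y_i\mapsto0\ }K[Y_1,\ldots,Y_n]\xrightarrow{\ Y_i\mapsto f_i\ }K[X_1,\ldots,X_n].$$
The groups $\pi_i(L_{E/K})$ vanish for $i\neq0,1$, and have the same finite dimension for $i=0,1$.
\end{lemma}
\begin{proof}
Let $E_i\subset E$ be the subfield generated over $K$ by the images $x_1,\ldots,x_i$ of the first $i$ variables. Lift the minimal polynomial of $x_i$ over $E_{i-1}$ to $f_i\in K[X_1,\ldots,X_i]$. Inductively, the quotient by $f_1,\ldots,f_{i-1}$ is the domain $E_{i-1}[X_i,\ldots,X_n]$, in which $f_i$ is nonzero. So the $f_i$ form a regular sequence generating $\m$. Their Koszul complex, which computes the pushout, thus resolves $E$. It follows that $L_{E/K}$ is the cofibre of a map $E^n\to E^n$.
\end{proof}

We can now express the three conditions in terms of coalgebras.

\begin{lemma}[Dual conditions]\label{dual}
An algebroid satisfying conditions (1)--(3) of Theorem \ref{main} is dual to a $G$-coalgebra $M$ of finite type such that:
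\begin{enumerate}
\item[(a)] $\pi_i(M)=0$ for $i\neq0,1$, and $\dim_F\pi_0(M)=\dim_F\pi_1(M)$;
\item[(b)] $u:M\to L_{F/K}$ is injective on $\pi_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $L=L_{F/K}$ and $V=\fib(\rho)$. By vanishing and Lemma \ref{presentation}, the long exact sequence reads
$$0\to\pi_1V\to\pi_1\g\xrightarrow{\rho}\pi_0L^\vee\to\pi_0V\to\pi_0\g\to\pi_{-1}L^\vee\to\pi_{-1}V\to0,$$
and $V$ has no other homotopy groups. Injectivity gives $\pi_1V=0$. By balance and Lemma \ref{presentation}, all terms are finite-dimensional and $\dim\pi_0V=\dim\pi_{-1}V$. Hence $V\in\Mod^{\ft}_{F,\leq0}$, and $M=V^\vee$ satisfies (a). Dualising the last surjection gives (b).
\end{proof}

\subsection{Lifting generators and relations}
The following result is the core of the proof.

\begin{theorem}[Lifting theorem]\label{essential}
Let $M$ be a $G$-coalgebra of finite type satisfying (a) and (b), and let $R$ be as in Construction \ref{cobar}. Then there are an intermediate field $E$ and a map $f:E\to R$ in $\SCR_{K//F}$ for which $f^\flat:\cot(E)\to M$ is an equivalence.
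\end{theorem}
\begin{proof}
Let $n=\dim_F\pi_0(M)=\dim_F\pi_1(M)$.\vspace{3pt}

\textit{Generators.} By Proposition \ref{cobartower} and Lemma \ref{tower}, the $F$-linear map
$$F\otimes_K\pi_0(R)\to\pi_0(A_1)=F\oplus\pi_0(M)$$
is onto. The elements $c(dx)$ with $x\in\pi_0(R)$ therefore span $\pi_0(M)$. Pick $x_1,\ldots,x_n$ such that the $c(dx_i)$ form a basis. They define a map
$$P=K[X_1,\ldots,X_n]\to R,$$
and we regard $P$ as an algebra over $F$ through $R$. The complex $\cot(P)=F^n$ is discrete, and $\cot(P)\to M$ is bijective on $\pi_0$. Let $\m=\ker(P\to F)$. Then $E=P/\m$ is a $K$-subalgebra of $F$, and hence an intermediate field.\vspace{3pt}

\textit{Relations.} We claim that $\m$ maps to zero in $\pi_0(R)$. Let $S=\lim_kJ_k(P)=F[[t_1,\ldots,t_n]]$, with maximal ideal $\mathfrak n$. By Proposition \ref{cobartower} and Lemma \ref{convergence}, the limits and the first stages of the towers $J_k(P)\to A_k\to J_k(F)$ form a diagram in $\SCR_F$:
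$$\begin{tikzcd}
S\ar[r]\ar[d]&F\otimes_KR\ar[r]\ar[d]&F\otimes_KF\ar[d]\\
F\oplus\cot(P)\ar[r]&F\oplus M\ar[r]&F\oplus L_{F/K}.
\end{tikzcd}$$
The augmentation ideal of $F\otimes_KE$ is nilpotent, so $S/\m S=F\otimes_KE$. This ring embeds in $F\otimes_KF$, which shows that the top composite has kernel $\m S$. Now set
$$\Phi_k=\fib(J_k(P)\to A_k),\qquad\Phi=\lim_k\Phi_k=\fib(S\to F\otimes_KR),\qquad\Psi=\fib(J_1(P)\to J_1(F)).$$
Taking fibres of the maps out of the left column gives a commutative square of $S$-modules
$$\begin{tikzcd}
\pi_0(\Phi)\ar[r]\ar[d]&\m S\ar[d]\\
\pi_0(\Phi_1)\ar[r]&\pi_0(\Psi).
\end{tikzcd}$$
We make three observations about it.
\begin{enumerate}
\item[(i)] \textit{The left map is onto.} The layers of $(\Phi_k)$ are the fibres of the surjections $\Sym^k(\cot(P))\to\Sym^k(M)$. They are connective, so Lemma \ref{tower} applies.
\item[(ii)] \textit{The bottom map has rank $n$ over $F$.} We have $\Phi_1=\fib(\cot(P)\to M)$ and $\Psi=\fib(\cot(P)\to L_{F/K})$. By the choice of $P$, the boundary map $\pi_1(M)\to\pi_0(\Phi_1)$ is bijective and the boundary map $\pi_1(L_{F/K})\to\pi_0(\Psi)$ is injective. By (b), the bottom map is thus an injection out of an $n$-dimensional space.
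\item[(iii)] \textit{The right map factors through $\m S/\mathfrak n\m S$, which has dimension at most $n$.} Indeed, the trivial square-zero extension $F\oplus\cot(P)$ acts on $\Psi=\fib(\cot(P)\to L_{F/K})$ through $F$, and $\m$ has $n$ generators by Lemma \ref{presentation}.
\end{enumerate}
By (i) and (ii), the map $\pi_0(\Phi)\to\pi_0(\Psi)$ has rank $n$. By (iii), this forces $\pi_0(\Phi)\to\m S/\mathfrak n\m S$ to be onto. Nakayama's lemma shows that $\pi_0(\Phi)\to\m S$ is onto. Hence $\m S$ maps to zero in $F\otimes_K\pi_0(R)$. As this ring contains $\pi_0(R)$, the claim follows.\vspace{3pt}

\textit{Comparison.} Let $f_1,\ldots,f_n$ be the generators of $\m$ from Lemma \ref{presentation}, and choose nullhomotopies of their images in $R$. By the pushout description of $E$, these extend $P\to R$ to a map $f:E\to R$. The composite $E\to R\to F$ is the inclusion because $P\to E$ is onto, so $f$ is a map in $\SCR_{K//F}$. Consider
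$$\cot(P)\to\cot(E)\xrightarrow{\ f^\flat\ }M\xrightarrow{\ u\ }L_{F/K}.$$
The map $f^\flat$ is surjective on $\pi_0$, since $\cot(P)\to M$ is. It is injective on $\pi_1$, since $\cot(E)\to L_{F/K}$ is so by \eqref{transitivity} and the vanishing of $\pi_2(L_{F/E})$. Together with Lemma \ref{presentation}, this gives
$$n\leq\dim_F\pi_0(\cot(E))=\dim_F\pi_1(\cot(E))\leq n.$$
So $f^\flat$ is bijective on $\pi_0$ and $\pi_1$, and all other homotopy groups vanish on both sides.
\end{proof}

The correspondence now follows formally.

\begin{proof}[Proof of Theorem \ref{main}]
Intermediate fields span a full subcategory of $\SCR_{K//F}$ equivalent to their poset: they are discrete rings, and a map $E'\to E$ over $F$ can only be an inclusion.

Let $E$ be an intermediate field. Then $\D(E)$ satisfies (1) because $\Der_E(F)\subset\Der_K(F)$, and it satisfies (2) and (3) by Lemma \ref{presentation} applied to $F/E$. Apply Construction \ref{cobar} to $M=\cot(E)$, and let $\eta:E\to R$ be the map with $\eta^\flat=\mathrm{id}$. By Corollary \ref{recognition}, $\eta$ is an equivalence $E\simeq C^\ast(\D(E))$. For any intermediate field $E'$, the equivalence \eqref{adjunction} therefore shows that
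$$\Map(E',E)\to\Map_{\coAlg_G}(\cot(E'),\cot(E))\simeq\Map(\D(E),\D(E'))$$
is an equivalence. Thus $\D$ is fully faithful on intermediate fields.

Conversely, let $\g$ satisfy (1)--(3), and let $M$ be the dual coalgebra from Lemma \ref{dual}. Theorem \ref{essential} provides an intermediate field $E$ and an equivalence of coalgebras $\cot(E)\simeq M$. Hence $\g\simeq\D(E)$, and $C^\ast(\g)\simeq E$.
\end{proof}

\end{document}
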